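\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\title{Rational Inattention and Approximate Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

Multisource Shannon Entropy (MSSE) has been derived from axioms under which certain ways of obtaining the same information cost exactly the same. This paper shows that approximate equality is enough. If exchanging two yes or no questions changes their cost by at most $\eps$, then the cheapest way to identify one of $n$ states, adaptive or not, costs within $(2n+48)\eps$ of an MSSE. No bound below $(2n-2)\eps$ is possible. Continuity is replaced by local boundedness, and even this is unnecessary when the prior has rational probabilities. The main step is a proof that the fundamental equation of information is stable in the sense of Hyers and Ulam, which answers a question of Sz\'ekelyhidi.

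\section{Introduction}

What a model of rational inattention (RI) predicts depends on the price it puts on learning. The usual price is based on Shannon Entropy (Shannon, 1948; Sims, 2003), which treats all distinctions between states as equally hard to draw. Walker-Jones (2019) allows some distinctions to be harder than others. His Theorem 1 shows that, under five axioms on the costs of questions, the least cost of learning the state is a weighted sum of conditional entropies, which he calls Multisource Shannon Entropy (MSSE).

That derivation rests on exact equalities between the costs of different series of questions. An arbitrarily small fixed cost of posing a question breaks these equalities, and the theorem is then silent. It is not clear that its conclusion remains even approximately true, because the proof applies the equalities to ever finer subdivisions of the state space, along which errors could accumulate without limit.

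This paper proves a version of the theorem that tolerates such errors. We ask only that exchanging two questions about three possibilities changes the expected cost by at most $\eps$. Our main result, Theorem 2, bounds the distance between the least cost of learning the state and an MSSE by
\[
\eps\cdot\min\{2(n-1)+20\cH(\mu),\ 2n+48\},
\]
where $n$ is the number of states and $\cH(\mu)$ is the entropy of the prior. For every $n$, the term $2(n-1)$ cannot be lowered, however large a coefficient is allowed on $\cH(\mu)$. The result also lets the agent choose each question after seeing the earlier answers, and it assumes neither continuity nor monotonicity. The case $\eps=0$ contains Theorem 1 of Walker-Jones (2019). The bound carries over to behavior: the choice probabilities of an optimizing agent approximately satisfy the MSSE choice formula.

\subsection{Literature Review}

The closest work is that of Walker-Jones (2019), whose setting we adopt, and its two sequels, in which the measure is called Multi-Attribute Shannon Entropy. Walker-Jones (2023) studies optimal behavior, extending Mat\v{e}jka and McKay (2015). Walker-Jones (2025) gives a leaner axiomatization, built on an exact self-similarity identity for binary questions and a weak continuity condition, and identifies the cost from choice data. The idea of placing a three-outcome identity directly on each binary question is taken from that paper, and our Axiom 3 relaxes the identity to an inequality. Other foundations for information costs include Caplin, Dean, and Leahy (2022), Pomatto, Strack, and Tamuz (2023), and, for sequential learning, Bloedel and Zhong (2020).

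The identity in question is known as the fundamental equation of information (Acz\'el \& Dar\'oczy, 1975). Its normalized nonnegative solutions agree with Shannon's function at rational points (Dar\'oczy \& K\'atai, 1970), and lie weakly above it elsewhere without necessarily being equal to it (Dar\'oczy \& Maksa, 1979). Boundedness on a set of positive measure forces equality (Diderrich, 1986). When $\eps=0$, our weakening of continuity is an application of these results.

Sz\'ekelyhidi (1991) asked whether every approximate solution of the equation is uniformly close to an exact one. Morando (2001) obtained a stability result for a related characterization of Shannon Entropy. Maksa (2008) and Gselmann (2009) proved stability for the version of the equation that describes entropies of degree $\alpha\neq1$, but their methods fail in the Shannon case $\alpha=1$; see the survey of Gselmann and Maksa (2013). Gselmann (2009, Open problem 1) lists that case as open on both the closed and the open triangle, and we know of no later solution. Theorem 1 below settles both versions, with no regularity assumption.

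\subsection{Organization of Paper}

Section 2 defines order effects and gives two examples. Section 3 states the axioms and the main result. Section 4 turns to inattentive choice. Section 5 shows that the error bound is essentially the best possible and returns to the examples, and Section 6 concludes. Proofs are collected in two appendices.

\section{Order Effects and Shannon Entropy}

Logarithms are natural, $0\log0=0$, and $h(p)=-p\log p-(1-p)\log(1-p)$.

Suppose a source of information charges $c(p)$ for a question whose answer is yes with probability $p$. Imagine using it to decide among three possibilities, with probabilities $x$, $y$, and $1-x-y$. The agent may ask about the first possibility and then, if necessary, about the second, or they may proceed in the opposite order. The difference in expected cost is the \textbf{order effect}
\[
\Delta c(x,y)=c(x)+(1-x)\,c\Big(\frac{y}{1-x}\Big)-c(y)-(1-y)\,c\Big(\frac{x}{1-y}\Big).
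\]
We consider it on the triangles
\[
D=\{(x,y)\in[0,1)^2: x+y\le1\},\qquad D^\circ=\{(x,y)\in(0,1)^2:x+y<1\}.
\]
The equation $\Delta c=0$ is the \textbf{fundamental equation of information}. The functions $h$ and $p\mapsto p$ both solve it on $D$.

\subsection{Example 1: Fixed Costs}

Suppose that, in addition to an entropy cost, the agent pays $\eps>0$ to pose a question and a further $\eps$ to confirm a yes:
\begin{equation}\label{fixed}
c(p)=\lambda h(p)+\eps(1+p)\quad\text{for }0<p<1,\qquad c(0)=c(1)=0.
\end{equation}
The order effect is $\eps(y-x)$ on $D^\circ$, it is $\eps(x-y)$ when $x+y=1$, and it vanishes when $xy=0$. It never exceeds $\eps$ in absolute value, but it is not zero, so the exact axiomatizations do not apply.

\subsection{Example 2: Questions That Are Too Easy to Cost Anything}

Suppose instead that every yes or no question costs $c(p)=\max\{h(p)-\eps/2,\,0\}$. Since $c-h$ takes values in $[-\eps/2,0]$, again $|\Delta c|\le\eps$. An agent who faces $n$ equally likely states and checks them one at a time pays $\sum_{k=2}^n(k/n)\,c(1/k)$. As $c(1/k)=0$ for large $k$, this tends to zero as $n$ grows, while Shannon Entropy is $\log n$. Small order effects can therefore have large consequences in a large state space.

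In both examples the cost of a single question was constructed to be near a multiple of $h$. The main difficulty below is to show that small order effects force this.

\section{Approximate Multisource Shannon Entropy}

\subsection{Formal Setting}

The state space $\Omega$ has $n\ge2$ elements. A \textbf{question} is a partition $\cP$ of $\Omega$ into at least two nonempty events, and $\cP(\omega)$ is the event containing $\omega$. At belief $\mu$, learning the answer costs $C(\cP,\mu)\in\mathbb{R}$. We use $Q$ for binary questions, and for each of them we fix one event $A_Q$ as the answer `yes.' We write $\cH(\cP,\mu)$ for the Shannon Entropy of $\cP$ and $\cH(\cP|\cP',\mu)$ for its conditional entropy given $\cP'$. In these expressions $\Omega$ stands for the partition into single states, and $\cH(\mu)=\cH(\Omega,\mu)$.

An \textbf{adaptive strategy} $T$ is a finite tree in which each nonterminal node $v$ carries a question $\cP_v$ and has one successor for each answer. Let $B_v$ be the set of states consistent with the answers that lead to $v$, and let $\mu_v=\mu(\cdot|B_v)$. The expected cost of $T$ is
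\[
C(T,\mu)=\sum_{v}\mu(B_v)\,C(\cP_v,\mu_v),
\]
where the sum is over nonterminal nodes with $\mu(B_v)>0$. The strategy \textbf{reveals the state} if $|B_v|\le1$ at each terminal node. A \textbf{list} is a strategy that asks a fixed sequence of distinct questions whatever the answers are. Lists are the learning strategies of Walker-Jones (2019).

Let $U(\mu)$ be the least cost of a list that reveals the state, and let $U^a(\mu)$ be the infimum of the costs of adaptive strategies that do so. Clearly $U^a\le U$.

\subsection{Axioms}

Fix $\eps\ge0$. The first axiom is taken over from Walker-Jones (2019).

\head{Axiom 1 (Efficient Yes or No Questions):} For each question $\cP$ and belief $\mu$, some list of binary questions that generates exactly the partition $\cP$ costs at most $C(\cP,\mu)$.

\head{Axiom 2 (Measurement):} For each binary $Q$ there is a function $c_Q:[0,1]\to[0,\infty)$, with $c_Q(0)=c_Q(1)=0$, such that $C(Q,\mu)=c_Q(\mu(A_Q))$ for all $\mu$.

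\bigskip

In words, nothing is lost by using yes or no questions, the cost of a given one depends only on how likely a yes is, and a question is free if its answer is already known.

\head{Axiom 3 (Approximate Order Invariance):} For each binary $Q$, $|\Delta c_Q|\le\eps$ on $D$.

\bigskip

Axiom 3 concerns one function $c_Q$ at a time. It makes no comparison between different questions, which may differ in difficulty by any amount.

\head{Axiom 4 (Local Boundedness):} Each $c_Q$ is bounded on some measurable set of positive Lebesgue measure.

\bigskip

Axiom 4 holds if each $c_Q$ is measurable, or is continuous at a single point. By Lemma 2 of Walker-Jones (2019), a cost that satisfies his five axioms satisfies Axioms 1--4 with $\eps=0$.

Our first result concerns the order effect alone, and applies to arbitrary functions.

\head{Theorem 1.} \emph{(i) If $f:[0,1]\to\mathbb{R}$ satisfies $|\Delta f|\le\eps$ on $D$, then there is $g:[0,1]\to\mathbb{R}$ with $\Delta g=0$ on $D$ and $|f-g|\le12\eps$. If $f(0)=f(1)=0$, then $g$ can be chosen so that $g(0)=g(1)=0$ and}
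\[
|f(p)-g(p)|\le\eps\cdot\min\{12,\ 2+20h(p)\}\qquad\text{for all }p.
\]
\emph{(ii) If $f:(0,1)\to\mathbb{R}$ satisfies $|\Delta f|\le\eps$ on $D^\circ$, then there is $g:(0,1)\to\mathbb{R}$ with $\Delta g=0$ on $D^\circ$ and $|f-g|\le52\eps$.}

\smallskip
\noindent The results of this section are proved in Appendix 1.

\bigskip

The idea is to regard $f$ as the cost of cutting an interval in two. On a finite grid, we compare making a prescribed cut first with making all cuts in random order. The errors in this comparison occur on nested intervals whose expected lengths shrink geometrically, so they have a bounded sum however fine the grid is. Compactness and a fixed point theorem then remove the dependence on the grid.

Combining Theorem 1 with what is known about exact solutions gives each question a multiplier.

\head{Lemma 1.} \emph{Under Axioms 2 and 3, each binary $Q$ has a multiplier $\lambda(Q)\ge0$ such that, with $\kappa(p)=\min\{12,\,2+20h(p)\}$,}
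\[
\lambda(Q)h(p)-\eps\kappa(p)\ \le\ c_Q(p)\ \le\ \lambda(Q)h(p)+\eps\kappa(p).
\]
\emph{The first inequality holds for all $p$. The second holds for rational $p$, and for all $p$ under Axiom 4.}

\bigskip

Conversely, if each $c_Q$ is uniformly within $\rho$ of a multiple of $h$, then Axiom 4 holds and Axiom 3 holds with $\eps=4\rho$. For locally bounded costs, the largest order effect therefore determines the distance from the Shannon family up to a universal factor.

\subsection{Total Uncertainty}

Take any nonnegative multipliers $\lambda(Q)$. For $t\ge0$, let $\Pi_t$ be the partition generated by the binary questions with $\lambda(Q)\le t$, or $\{\Omega\}$ if there are none. Let $\lambda_1<\dots<\lambda_m$ be the distinct multipliers, up to the first at which $\Pi_t$ separates all states. Put $\cP_j=\Pi_{\lambda_j}$ for $j\geq 1$, and put $\cP_0=\{\Omega\}$ and $\lambda_0=0$. The \textbf{MSSE} with these multipliers is
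\begin{equation}\label{msse}
\begin{split}
\cM(\mu)&=\sum_{j=1}^m\lambda_j\,\cH(\cP_j|\cP_{j-1},\mu)\\
&=\sum_{j=1}^m(\lambda_j-\lambda_{j-1})\,\cH(\Omega|\cP_{j-1},\mu)=\int_0^\infty\cH(\Omega|\Pi_t,\mu)\,dt.
\end{split}
\end{equation}
The first expression is that of Walker-Jones (2019), written with nested partitions, and the others follow from the chain rule. Let $S^*$ be a list of all the binary questions in order of weakly increasing multiplier.

\head{Theorem 2.} \emph{Suppose $C$ satisfies Axioms 1--3. Form $\cM$ and $S^*$ from the multipliers of Lemma 1, and let}
\[
\delta(\mu)=\eps\cdot\min\{2(n-1)+20\cH(\mu),\ 2n+48\}.
\]
\emph{Then}
\[
\cM(\mu)-\delta(\mu)\ \le\ U^a(\mu)\ \le\ U(\mu)\ \le\ C(S^*,\mu)\ \le\ \cM(\mu)+\delta(\mu).
\]
\emph{The first three inequalities hold for every $\mu$. The last holds for every $\mu$ with rational probabilities, and for every $\mu$ under Axiom 4.}

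\bigskip

In words, small order effects make total uncertainty nearly an MSSE. A single list, which ignores both the prior and the answers, comes within $2\delta(\mu)$ of the best adaptive strategy. Setting $\eps=0$ gives the following.

\head{Corollary 1.} \emph{If Axioms 1--3 hold with $\eps=0$, then $U^a(\mu)=U(\mu)=\cM(\mu)$ for every $\mu$ with rational probabilities, and for every $\mu$ under Axiom 4.}

\bigskip

Axiom 4 cannot be dropped for general priors. Dar\'oczy and Maksa (1979) show that if $\theta$ is a nonzero derivation of $\mathbb{R}$, then $h(p)+\theta(p)^2/(p(1-p))$, extended by zero at the endpoints, is a nonnegative solution of $\Delta c=0$. This function is unbounded. With two states it is the total uncertainty, which is then at infinite distance from every MSSE.

\section{Inattentive Learning with Approximate MSSE}

Let the prior $\mu$ have full support, and let there be finitely many options $a$ with values $\mathbf{v}_a(\omega)$. A \textbf{plan} consists of a signal $s$ with finitely many realizations and an option $a(s)$ for each realization. Following Walker-Jones (2019), we charge for a signal the expected fall in total uncertainty, so the payoff of a plan is
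\[
W_U=\mathbb{E}[\mathbf{v}_{a(s)}(\omega)]-\mathbb{E}\big[U(\mu)-U(\mu(\cdot|s))\big].
\]
Define $W_\cM$ in the same way. As $U$ may be discontinuous, a best plan need not exist. We call a plan \textbf{$\gamma$-optimal} if its payoff is within $\gamma\geq0$ of the supremum.

Let $\Prob(a|B)$ be the probability that a plan selects $a$ given the event $B$. When $\lambda_m>0$, define
\begin{equation}\label{logit}
\widehat{\Prob}(a|\omega)=\frac{1}{Z(\omega)}\;e^{\mathbf{v}_a(\omega)/\lambda_m}\prod_{j=1}^m\Prob\big(a|\cP_{j-1}(\omega)\big)^{(\lambda_j-\lambda_{j-1})/\lambda_m},
\end{equation}
where $0^0=1$ and $Z(\omega)>0$ makes these numbers sum to one. Theorem 2 of Walker-Jones (2019) says that $\Prob=\widehat{\Prob}$ at an optimum of the exact model. The next result bounds the failure of this equation, measured by the Kullback--Leibler divergence $\KL$.

\head{Theorem 3.} \emph{Suppose $C$ satisfies Axioms 1--4, let $\cM$ be as in Theorem 2, and put $\bar\delta=(2n+48)\eps$. A plan that is $\gamma$-optimal for $W_U$ is $(\gamma+2\bar\delta)$-optimal for $W_\cM$. If $\lambda_m>0$, its choice probabilities satisfy}
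\[
\sum_{\omega}\mu(\omega)\,\KL\big(\Prob(\cdot|\omega)\,\big\|\,\widehat{\Prob}(\cdot|\omega)\big)\le\frac{\gamma+2\bar\delta}{\lambda_m}.
\]
\emph{The same is true with $U^a$ in place of $U$.}

\smallskip
\noindent Theorems 3 and 4 are proved in Appendix 2.

\section{Comparisons with the Exact Model}

\subsection{Example 1 Revisited}

One might hope to improve Theorem 2 by choosing the multipliers more carefully. The fixed costs of Example 1 leave very little room for this.

\head{Theorem 4.} \emph{Let $n\ge2$, $\eps>0$, $\gamma>0$, and $K\ge0$. There is a cost $C$ that satisfies Axioms 1--4, with every $c_Q$ of the form \eqref{fixed}, such that for every MSSE $\cM'$ on $\Omega$ there is a prior $\mu$ with}
\[
|U(\mu)-\cM'(\mu)|>\eps\big(2(n-1)-\gamma+K\cH(\mu)\big).
\]
\emph{The same is true with $U^a$ in place of $U$.}

\bigskip

So the term $2(n-1)$ in Theorem 2 is optimal for every $n$. Taking $K=0$, the worst case over costs satisfying Axioms 1--4 obeys
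\[
(2n-2)\,\eps\ \le\ \sup_C\ \inf_{\cM'}\ \sup_\mu\ |U(\mu)-\cM'(\mu)|\ \le\ (2n+48)\,\eps.
\]

\subsection{Example 2 Revisited}

The agent in Example 2 undercuts Shannon Entropy by asking about $n/2$ questions on average. Asking many questions is the only way to do so. The proof of Theorem 2 shows that a binary strategy that reveals the state, and asks on average $q$ questions whose answers are not already known, costs at least $\cM(\mu)-20\eps\cH(\mu)-2\eps q$. Apart from a change of order $\eps$ in the price of entropy, the agent can save at most $2\eps$ per question.

\section{Conclusion}

MSSE does not depend on exact indifference between ways of learning. A bound on order effects among three possibilities controls the distance of total uncertainty from MSSE, the gain from adaptive questioning, and the error in the MSSE choice formula. For total uncertainty, the worst case is determined up to an additive $50\eps$ in every state space. We have not found its exact value, and the constants 12, 20, and 52 are not claimed to be optimal.

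\section*{Appendix 1}

For a function $F$ of two positive numbers, and a function $R$ of increasing triples of real numbers, write
\begin{align*}
\partial F(a,b,c)&=F(a,b)+F(a+b,c)-F(a,b+c)-F(b,c),\\
\partial R(w,x,y,z)&=R(w,x,y)+R(w,y,z)-R(w,x,z)-R(x,y,z),
\end{align*}
where $w<x<y<z$. The two expressions agree when $R(x,y,z)=F(y-x,z-y)$ and $(a,b,c)=(x-w,y-x,z-y)$. We call $F$ \textbf{homogeneous} if $F(ta,tb)=tF(a,b)$ for all $t>0$.

Passing from the fundamental equation to the cocycle equation $\partial F=0$ is a classical step (Jessen, Karpf, \& Thorup, 1968; Acz\'el \& Dar\'oczy, 1975). The averaging in the next lemma is a discrete relative of the integration used by Tverberg (1958), and the estimate it leads to is the familiar one for the selection algorithm of Hoare (1961).

\head{Lemma 2.} \emph{Let $\Phi$ be a function of increasing triples in $\{0,\dots,N\}$ such that $|\partial\Phi(i,j,k,l)|\le\eta(l-i)$ for all $i<j<k<l$. Then there is a function $R$ of the same triples with $\partial R=\partial\Phi$ and $|R(i,j,k)|\le4\eta(k-i)$.}

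\smallskip
\noindent\textbf{Proof.} Define $\phi(i,i+1)=0$ and, recursively for $k-i\ge2$,
\[
\phi(i,k)=\frac{1}{k-i-1}\sum_{i<t<k}\big[\Phi(i,t,k)+\phi(i,t)+\phi(t,k)\big].
\]
Let $R(i,j,k)=\Phi(i,j,k)+\phi(i,j)+\phi(j,k)-\phi(i,k)$. The terms in $\phi$ cancel in $\partial R$, so $\partial R=\partial\Phi$. By construction,
\begin{equation}\label{zero}
\sum_{i<t<k}R(i,t,k)=0\qquad\text{for all }i<k.
\end{equation}

We prove the bound by induction on $d=k-i$. For $d=2$, \eqref{zero} gives $R(i,j,k)=0$. For larger $d$, the definition of $\partial R$ gives
\[
R(i,j,k)-R(i,t,k)=
\begin{cases}
R(i,j,t)-R(j,t,k)-\partial\Phi(i,j,t,k)&\text{if }j<t<k,\\
R(t,j,k)-R(i,t,j)+\partial\Phi(i,t,j,k)&\text{if }i<t<j.
\end{cases}
\]
Sum over these $d-2$ values of $t$. The left side is zero at $t=j$, so by \eqref{zero} its sum is $(d-1)R(i,j,k)$. On the right, the sums of $R(j,t,k)$ and of $R(i,t,j)$ vanish, again by \eqref{zero}. The induction hypothesis applies to the remaining values of $R$, so
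\[
(d-1)|R(i,j,k)|\le4\eta\Big[\sum_{j<t<k}(t-i)+\sum_{i<t<j}(k-t)\Big]+\eta d(d-2).
\]
The bracket equals $\frac12d^2+(j-i)(k-j)-\frac32d$, which is at most $\frac34d(d-2)$. Hence $(d-1)|R(i,j,k)|\le4\eta d(d-2)$, and $|R(i,j,k)|\le4\eta d$. $\blacksquare$

\bigskip

The next proof uses the Markov--Kakutani theorem: a commuting family of continuous affine self-maps of a nonempty compact convex subset of a locally convex Hausdorff space has a common fixed point. This is a form of the method of invariant means, whose use in stability problems goes back to Sz\'ekelyhidi (see Gselmann \& Maksa, 2013).

\head{Lemma 3.} \emph{Let $F$ be homogeneous with $|\partial F(a,b,c)|\le\eta(a+b+c)$ for all $a,b,c>0$. Then there is a homogeneous $G$ with $\partial G=0$, $G(a,b)=G(b,a)$, and $|F(a,b)-G(a,b)|\le4\eta(a+b)$.}

\smallskip
\noindent\textbf{Proof.} Let $\tilde F(x,y,z)=F(y-x,z-y)$. We look for $R$ such that
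\begin{equation}\label{K}
\partial R=\partial\tilde F\qquad\text{and}\qquad|R(x,y,z)|\le4\eta(z-x).
\end{equation}

First let $X\subset\mathbb{R}$ be finite, and take $\sigma>0$. Divide each gap between consecutive points of $X$, of length $\ell$ say, into $\lceil\ell/\sigma\rceil$ equal parts. This gives points $z_0<\dots<z_N$ that include $X$, with consecutive points at most $\sigma$ apart. Lemma 2 applies to $\Phi(i,j,k)=\tilde F(z_i,z_j,z_k)$ with $\eta\sigma$ in place of $\eta$. If $z_i<z_k$ are in $X$, then $\sigma(k-i)\le z_k-z_i+\sigma|X|$. Restricting to $X$, we obtain $R_\sigma$ with $\partial R_\sigma=\partial\tilde F$ on $X$ and $|R_\sigma(x,y,z)|\le4\eta(z-x+\sigma|X|)$. Any limit point as $\sigma\to0$ satisfies \eqref{K} on $X$.

Next consider the product of the intervals $[-4\eta(z-x),\,4\eta(z-x)]$ over all real $x<y<z$, which is compact. Each equation $\partial R(w,x,y,z)=\partial\tilde F(w,x,y,z)$ defines a closed subset. Finitely many of these equations involve only a finite set $X$, and a solution on $X$ can be extended by zero. By the finite intersection property, the set $\mathcal{K}$ of functions that satisfy \eqref{K} on all of $\mathbb{R}$ is nonempty. It is also compact and convex.

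Since $\tilde F$ is translation invariant, the commuting maps that send $R$ to $R(x+t,y+t,z+t)$, for $t\in\mathbb{R}$, preserve $\mathcal{K}$. By the Markov--Kakutani theorem, the set $\mathcal{K}_0$ of translation invariant members of $\mathcal{K}$ is nonempty, and it is compact and convex. Since $F$ is homogeneous, the commuting maps that send $R$ to $t^{-1}R(tx,ty,tz)$, for $t>0$, preserve $\mathcal{K}_0$. Let $R\in\mathcal{K}_0$ be a common fixed point, and put $G(a,b)=F(a,b)-R(0,a,a+b)$. Then $G$ is homogeneous, $\partial G=0$, and $|F-G|\le4\eta(a+b)$.

Finally let $B(a,b)=G(a,b)-G(b,a)$. Expanding
\[
\partial G(a,b,c)-\partial G(b,a,c)+\partial G(b,c,a)=0
\]
gives $B(a,b+c)=B(a,b)+B(a,c)$. Being antisymmetric, $B$ is additive in both arguments, so $B(2a,2b)=4B(a,b)$. Homogeneity gives $B(2a,2b)=2B(a,b)$. Therefore $B=0$. $\blacksquare$

\head{Proof of Theorem 1.} For $a,b,c>0$ let
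\begin{gather*}
F(a,b)=(a+b)f\Big(\frac{a}{a+b}\Big),\qquad A(a,b)=F(a,b)-F(b,a),\\
E(a,b,c)=F(a,b+c)+F(b,c)-F(b,a+c)-F(a,c).
\end{gather*}
If $a+b+c=1$ then $E(a,b,c)=\Delta f(a,b)$, so in general $|E(a,b,c)|\le\eps(a+b+c)$. Direct expansion gives
\begin{gather}
\partial F(a,b,c)=E(c,a,b)+A(a+b,c)+A(c,b),\label{id1}\\
A(a,b)+A(b,c)+A(c,a)=E(a,b,c)+E(b,c,a)+E(c,a,b).\label{id2}
\end{gather}

\emph{Step 1: nearly symmetric functions.} Suppose that $|f(x)-f(1-x)|\le\rho$ on $(0,1)$. By \eqref{id1}, Lemma 3 applies with $\eta=\eps+2\rho$. Put $g(x)=G(x,1-x)$ on $(0,1)$ and $g(0)=g(1)=0$. Identity \eqref{id1}, applied to $G$, shows that $\Delta g=0$ on $D^\circ$. On the rest of $D$ this follows from the symmetry of $g$ and its values at the endpoints. Moreover $|f-g|\le4(\eps+2\rho)$ on $(0,1)$.

\emph{Step 2: the closed triangle.} Since $\Delta f(0,y)=yf(0)$, we have $|f(0)|\le\eps$. Subtracting the exact solution $x\mapsto f(1)x$, we may assume that $f(1)=0$. Then $\Delta f(x,1-x)=f(x)-f(1-x)$, so Step 1 applies with $\rho=\eps$ and gives $|f-g|\le12\eps$ on $[0,1]$.

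\emph{Step 3: the refined bound.} Suppose $f(0)=f(1)=0$, and let $u=f-g$ with $g$ from Step 2. If $\eps=0$ we are done, so rescale to $\eps=1$. Then $|u|\le12$, $|\Delta u|\le1$, and $|u(s)-u(1-s)|\le1$. On $(0,1)$ define the bounded functions
\[
v(s)=\max\{|u(s)|,\,|u(1-s)|\},\qquad w(s)=v(s)-2-20h(s),
\]
which are symmetric about $1/2$. We must show that $w\le0$. On $[1/4,3/4]$ this holds because $h>1/2$ there.

For $0<s\le1/4$, put $s'=s(2-s)$ and $r=1/(2-s)$. Evaluating $\Delta u$ and $\Delta h$ at $(s,(1-s)^2)$ gives
\[
|u(s)+(1-s)u(1-s)|\le1+v(s')+12s',\qquad(2-s)h(s)=h(s')+s'h(r).
\]
Both $(2-s)u(s)$ and $(2-s)u(1-s)$ are within $1$ of $u(s)+(1-s)u(1-s)$. Thus $(2-s)v(s)\le2+v(s')+12s'$, and so
\[
(2-s)w(s)\le w(s')+2s+s'\big(12-20h(r)\big).
\]
Here $1/2<r\le4/7$, so $h(r)\ge h(4/7)>0.68$, and $s'\ge7s/4$. The last term is therefore below $-2.8s$, and $(2-s)w(s)\le w(s')$. If $\sup w$ were positive, it would equal the supremum over $(0,1/4]$, and we would have $\sup w\le\frac47\sup w$. Hence $w\le0$, which completes (i).

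\emph{Step 4: the open triangle.} The following reduction adapts an argument that Gselmann (2009) uses for $\alpha\ne1$. Let $\psi(a)=A(a,1)$. Identity \eqref{id2} at $(ta,t,1)$ gives
\[
|t\psi(a)+\psi(t)-\psi(ta)|\le3\eps(1+t+ta).
\]
Exchanging $a$ and $t$ and subtracting,
\[
|(1-t)\psi(a)-(1-a)\psi(t)|\le3\eps(2+a+t+2ta).
\]
Taking $a=1/2$ shows that $\psi$ is bounded on $(0,1)$. Choose $t_k\to0$ such that $\psi(t_k)$ converges, and call the limit $-\beta$. Then $|\psi(a)-\beta(a-1)|\le6\eps(a+1)$ for every $a>0$, and by homogeneity $|A(a,b)-\beta(a-b)|\le6\eps(a+b)$. So Step 1 applies to $f(x)-\beta x$ with $\rho=6\eps$. Adding $\beta x$ back gives an exact solution within $52\eps$ of $f$. $\blacksquare$

\bigskip

The next lemma is essentially due to Dar\'oczy and K\'atai (1970), Dar\'oczy and Maksa (1979), and Diderrich (1986). We prove it because our solutions are only bounded below and need not be nonnegative.

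\head{Lemma 4.} \emph{Suppose $\Delta g=0$ on $D$, $g(0)=g(1)=0$, and $g$ is bounded below. Then there is $\lambda\in\mathbb{R}$ such that $g\ge\lambda h$, with equality at rational points. If $g$ is bounded on a set of positive measure, then $g=\lambda h$.}

\smallskip
\noindent\textbf{Proof.} The function $G(a,b)=(a+b)g(a/(a+b))$ is symmetric, since $\Delta g(x,1-x)=0$, and $\partial G=0$ by \eqref{id1}. The operation
\[
(a,s)\oplus(b,t)=(a+b,\ s+t+G(a,b))
\]
is therefore commutative and associative. For a probability vector $\mathbf{p}=(p_1,\dots,p_k)$ with positive entries, let $I_g(\mathbf{p})$ be the second coordinate of $(p_1,0)\oplus\dots\oplus(p_k,0)$. Then $I_g$ is linear in $g$, $I_g(p,1-p)=g(p)$, and $I_h$ is Shannon Entropy. If the entries of $\mathbf{p}$ are grouped into blocks with totals $\mathbf{q}=(q_j)$ and conditional distributions $\mathbf{p}^j$, homogeneity gives
\begin{equation}\label{group}
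I_g(\mathbf{p})=I_g(\mathbf{q})+\sum_jq_jI_g(\mathbf{p}^j).
\end{equation}
If $g\ge-K$ with $K\geq0$, repeatedly splitting the entries into two blocks of nearly equal size gives
\begin{equation}\label{logk}
I_g(p_1,\dots,p_k)\ge-K\lceil\log_2k\rceil.
\end{equation}

Let $L(k)=I_g(1/k,\dots,1/k)$. By \eqref{group}, $L(kl)=L(k)+L(l)$. Fix integers $q,r\ge2$ and let $N=r^k$. The expansion of $N$ in base $q$ writes it as a sum of $O(k)$ powers $N_j$ of $q$. Put $\mathbf{q}=(N_j/N)$. Then \eqref{group} and \eqref{logk} give
\[
kL(r)=L(N)=I_g(\mathbf{q})+\frac{L(q)}{\log q}\big(\log N-I_h(\mathbf{q})\big)\ge\frac{L(q)}{\log q}\,k\log r-O(\log k).
\]
Letting $k\to\infty$ yields $L(r)/\log r\ge L(q)/\log q$. As $q$ and $r$ are arbitrary, $L(k)=\lambda\log k$ for a constant $\lambda$.

The function $e=g-\lambda h$ satisfies the hypotheses of the lemma, and $I_e$ vanishes on uniform vectors. Splitting a uniform vector into two blocks shows that $e$ vanishes at rational points. For any $p\in(0,1)$, let $\mathbf{p}$ be the distribution of $k$ independent trials with success probability $p$. By \eqref{group}, $I_e(\mathbf{p})=ke(p)$. Grouping the outcomes by the number of successes gives $k+1$ uniform blocks, so \eqref{group} and \eqref{logk} imply $ke(p)\ge-O(\log k)$. Hence $e\ge0$. If $e$ is bounded above, the same argument applies to $-e$ and gives $e=0$.

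It remains to show that $e$ is bounded if $e\le B$ on a set $Y\subset(0,1)$ of positive measure. Grouping $(rz,\,r-rz,\,1-r)$ in two ways and using $e\ge0$ gives
\[
e(rz)\le e(r)+re(z)\qquad\text{for }r,z\in(0,1).
\]
So $e\le2B$ on the set of products $Y\cdot Y$. This set contains an interval, by Steinhaus's theorem that the sum of two sets of positive measure does, applied to $\log Y$. By symmetry, $e\le2B$ on an open interval $J\subset(1/2,1)$. Every $x\in(0,1/2]$ is $rz$ for some rational $r\in(0,1)$ and some $z\in J$, and so $e(x)\le2B$. Symmetry extends this bound to $[0,1]$. $\blacksquare$

\head{Proof of Lemma 1.} Theorem 1(i) gives an exact solution $g$ with $g(0)=g(1)=0$ and $|c_Q-g|\le\eps\kappa$. Since $c_Q\ge0$, we have $g\ge-12\eps$, and under Axiom 4 the function $g$ is bounded on a set of positive measure. Lemma 4 now gives the stated inequalities for some $\lambda\in\mathbb{R}$. If $\lambda<0$, replace it by zero. This weakens the second inequality, and the first then follows from $c_Q\ge0$. $\blacksquare$

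\bigskip

For a strategy that uses only binary questions $Q_v$, write $p_v=\mu_v(A_{Q_v})$. Call a nonterminal node \textbf{informative} if $\mu(B_v)>0$ and $0<p_v<1$. Sums over $v$ below are over informative nodes, as the other nodes contribute nothing to costs.

\head{Lemma 5.} \emph{For any nonnegative multipliers, any $\mu$, and any binary adaptive strategy that reveals the state,}
\[
\sum_v\mu(B_v)\lambda(Q_v)h(p_v)=\cM(\mu)+\sum_v\mu(B_v)\int_0^{\lambda(Q_v)}\big[\cH(Q_v,\mu_v)-\cH(Q_v|\Pi_t,\mu_v)\big]dt.
\]
\emph{Each integrand is nonnegative, and for $S^*$ each integral is zero.}

\smallskip
\noindent\textbf{Proof.} For any belief $\nu$ and binary $Q$, \eqref{msse} and the chain rule give
\[
\cM(\nu)-\mathbb{E}\big[\cM(\nu(\cdot|Q(\omega)))\big]=\int_0^\infty\cH(Q|\Pi_t,\nu)\,dt=\int_0^{\lambda(Q)}\cH(Q|\Pi_t,\nu)\,dt,
\]
because $\Pi_t$ determines the answer to $Q$ when $t\ge\lambda(Q)$. Apply this at each node, multiply by $\mu(B_v)$, and sum. The left side telescopes to $\cM(\mu)$, since $\cM$ vanishes at point masses. As $h(p_v)=\cH(Q_v,\mu_v)$, the identity follows. The integrands are nonnegative because conditioning does not raise entropy. Under $S^*$, if $t<\lambda(Q_v)$ then all questions that generate $\Pi_t$ have been answered before $v$. The belief $\mu_v$ is then concentrated on one event of $\Pi_t$, and the integrand is zero. $\blacksquare$

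\head{Proof of Theorem 2.} Fix $\mu$ and an adaptive strategy that reveals the state. At each node with $\mu(B_v)>0$, replace $\cP_v$ by the binary list that Axiom 1 provides at $\mu_v$. At other nodes use any binary list that generates $\cP_v$. Each list reveals exactly the answer to the question it replaces, so later beliefs are unchanged and the cost does not rise. It is thus enough to consider binary strategies $T$.

Let $d(\omega)$ be the number of informative nodes that a state $\omega$ in the support of $\mu$ passes through. These numbers are the depths of the leaves of a tree with at most $n$ leaves, in which every nonterminal node has two successors. We have $\sum_v\mu(B_v)=\mathbb{E}[d]$, and the chain rule gives $\sum_v\mu(B_v)h(p_v)=\cH(\mu)$. Therefore
\begin{equation}\label{err}
\sum_v\mu(B_v)\kappa(p_v)\le2\mathbb{E}[d]+20\cH(\mu).
\end{equation}

Since $d\le n-1$, the right side is at most $2(n-1)+20\cH(\mu)$. We claim that it is also at most $2n+48$. Put $r=\exp(1/10)$, $b=r/(r-1)<11$, and $Y=\sum_\omega r^{d(\omega)}$, the sum being over the support. By Jensen's inequality,
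\[
2\mathbb{E}[d]+20\cH(\mu)=20\sum_\omega\mu(\omega)\log\frac{r^{d(\omega)}}{\mu(\omega)}\le20\log Y.
\]
A tree with $k$ leaves has $Y\le(1+b)r^{k-1}-b$. This is an equality for $k=1$. If the two subtrees at the root have $k_1$ and $k_2$ leaves, induction and convexity give
\[
Y\le(1+b)(r^{k_1}+r^{k_2})-2rb\le(1+b)(r^{k-1}+r)-2rb=(1+b)r^{k-1}-b.
\]
Hence $20\log Y\le2(n-1)+20\log12<2n+48$, as claimed.

So $\eps\sum_v\mu(B_v)\kappa(p_v)\le\delta(\mu)$. The first inequality of Lemma 1 and Lemma 5 now give
\[
C(T,\mu)=\sum_v\mu(B_v)c_{Q_v}(p_v)\ge\cM(\mu)-\eps\sum_v\mu(B_v)\kappa(p_v)\ge\cM(\mu)-\delta(\mu).
\]
If $\mu$ has rational probabilities then every $p_v$ is rational. In that case, or under Axiom 4, the second inequality of Lemma 1 and Lemma 5 give $C(S^*,\mu)\le\cM(\mu)+\delta(\mu)$. The two middle inequalities of the theorem hold by definition. $\blacksquare$

\section*{Appendix 2}

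\noindent\textbf{Proof of Theorem 3.} By Theorem 2, $|U-\cM|\le\bar\delta$ at every belief, and the same holds for $U^a$. For every plan, $W_U+U(\mu)$ and $W_\cM+\cM(\mu)$ therefore differ by at most $\bar\delta$. This proves the first claim.

For the second claim we use one step of the iteration of Blahut (1972) and Arimoto (1972). Put $w_j=\lambda_j-\lambda_{j-1}$, and omit any term with $w_j=0$. By \eqref{msse}, the expected fall in $\cM$ caused by a signal $s$ is $\sum_jw_jI(s;\omega|\cP_{j-1})$, where $I$ denotes conditional mutual information. For choice probabilities $P$, let $J(P)$ be the value of $W_\cM$ for the plan whose signal is an option drawn according to $P$, which is then selected. Replacing $s$ by $a(s)$ does not raise any of the mutual informations, so the first claim implies
\[
J(\Prob)\ge J(\widehat{\Prob})-\gamma-2\bar\delta.
\]

Define
\[
\tilde J(P)=\sum_\omega\mu(\omega)\Big[\sum_aP(a|\omega)\mathbf{v}_a(\omega)-\sum_jw_j\KL\big(P(\cdot|\omega)\,\big\|\,\Prob(\cdot|\cP_{j-1}(\omega))\big)\Big].
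\]
Replacing $\Prob$ by $P$ in this formula gives $J(P)$. An average divergence from a common reference distribution is smallest when the reference is the average distribution. Hence $J\ge\tilde J$, with equality at $P=\Prob$. Since $\sum_jw_j=\lambda_m$, \eqref{logit} gives
\[
\tilde J(P)=\lambda_m\sum_\omega\mu(\omega)\Big[\log Z(\omega)-\KL\big(P(\cdot|\omega)\,\big\|\,\widehat{\Prob}(\cdot|\omega)\big)\Big].
\]
Consequently
\[
\lambda_m\sum_\omega\mu(\omega)\KL\big(\Prob(\cdot|\omega)\,\big\|\,\widehat{\Prob}(\cdot|\omega)\big)=\tilde J(\widehat{\Prob})-\tilde J(\Prob)\le J(\widehat{\Prob})-J(\Prob)\le\gamma+2\bar\delta.\ \blacksquare
\]

\head{Proof of Theorem 4.} By rescaling, assume $\eps=1$. Write $\Omega=\{\omega_1,\dots,\omega_n\}$. For $i<n$, let $Q_i$ be the question with $A_{Q_i}=\Omega\setminus\{\omega_i\}$. Put $\ell(Q_i)=i$, put $\ell(Q)=n$ for every other binary $Q$, and let $\cM_0$ be the MSSE with multipliers $\ell$. For a number $L>0$ to be chosen, let $c_Q$ be given by \eqref{fixed} with $\lambda=L\ell(Q)$. Let every other question cost the same as the cheapest binary list that generates it. Axioms 1--4 hold. By Lemma 5 and the reduction to binary strategies in the proof of Theorem 2,
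\begin{equation}\label{sand}
L\cM_0\le U^a\le U\le L\cM_0+2(n-1).
\end{equation}

\emph{Choice of a prior and of $L$.} Let $K'=K+4(n-1)/\log2$. Choose $\mu^*$ with full support, and so close to the point mass at $\omega_n$ that
\[
(K+K')\cH(\mu^*)<\gamma/2,\qquad2(n-1)\mu^*(\omega_n)>2(n-1)-\gamma/2.
\]
Once uninformative nodes are removed, there are finitely many binary strategies that reveal the state. One of them asks $Q_1,\dots,Q_{n-1}$ in turn until the state is known. The term $1+p$ in \eqref{fixed} contributes at least $2\mu^*(\omega_n)$ to its expected cost at each of its $n-1$ nodes.

Any other such strategy first departs from this one at a node with $B_v=\{\omega_i,\dots,\omega_n\}$ for some $i<n$, where it asks a question $Q\ne Q_i$ that splits $B_v$. As $Q_1,\dots,Q_{i-1}$ do not split $B_v$, we have $\ell(Q)\ge i+1$. For $i\le t<i+1$, the partition $\Pi_t$ formed from $\ell$ contains $\{\omega_i\}$. This event has positive probability under $\mu^*_v$ and determines the otherwise uncertain answer to $Q$, so $\cH(Q|\Pi_t,\mu_v^*)<\cH(Q,\mu_v^*)$. By Lemma 5, $\sum_v\mu^*(B_v)\ell(Q_v)h(p_v)$ strictly exceeds $\cM_0(\mu^*)$. Choose $L$ so large that $L$ times each of these finitely many excesses is at least $2(n-1)$. Then
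\begin{equation}\label{big}
U(\mu^*)\ge U^a(\mu^*)>L\cM_0(\mu^*)+2(n-1)-\gamma/2.
\end{equation}

\emph{Comparison with an arbitrary MSSE.} Let $V$ be $U$ or $U^a$, and suppose that some MSSE $\cM'$ satisfies
\begin{equation}\label{contra}
|V(\mu)-\cM'(\mu)|\le2(n-1)-\gamma+K\cH(\mu)\qquad\text{for all }\mu.
\end{equation}
For distinct states, let $\tau(\omega,\omega')$ and $\tau'(\omega,\omega')$ be the least multiplier of a question that separates them, for $L\cM_0$ and $\cM'$ respectively. Let $\Pi^L_t$ and $\Pi'_t$ be the corresponding partitions. Two distinct states share an event of $\Pi^L_t$ exactly when $\tau(\omega,\omega')>t$, and likewise for $\Pi'_t$ and $\tau'$. At the uniform prior on $\{\omega,\omega'\}$, the two measures thus equal $\tau(\omega,\omega')\log2$ and $\tau'(\omega,\omega')\log2$. By \eqref{sand} and \eqref{contra}, $|\tau-\tau'|\le K'$.

It follows that $\Pi'_{t+K'}$ is at least as fine as $\Pi^L_t$ for every $t\ge0$. By \eqref{msse},
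\[
\cM'(\mu^*)\le K'\cH(\mu^*)+\int_0^\infty\cH(\Omega|\Pi'_{t+K'},\mu^*)\,dt\le K'\cH(\mu^*)+L\cM_0(\mu^*).
\]
Together with \eqref{big}, this gives
\[
V(\mu^*)-\cM'(\mu^*)>2(n-1)-\gamma/2-K'\cH(\mu^*)>2(n-1)-\gamma+K\cH(\mu^*),
\]
which contradicts \eqref{contra}. $\blacksquare$

\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}\small

\item Acz\'el, J., \& Dar\'oczy, Z. (1975). \emph{On measures of information and their characterizations}. Academic Press.

\item Arimoto, S. (1972). An algorithm for computing the capacity of arbitrary discrete memoryless channels. \emph{IEEE Transactions on Information Theory, 18}, 14--20.

\item Blahut, R. E. (1972). Computation of channel capacity and rate-distortion functions. \emph{IEEE Transactions on Information Theory, 18}, 460--473.

\item Bloedel, A. W., \& Zhong, W. (2020). The cost of optimally acquired information. Working paper.

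\item Caplin, A., Dean, M., \& Leahy, J. (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy, 130}, 1676--1715.

\item Dar\'oczy, Z., \& K\'atai, I. (1970). Additive zahlentheoretische Funktionen und das Mass der Information. \emph{Annales Universitatis Scientiarum Budapestinensis, Sectio Mathematica, 13}, 83--88.

\item Dar\'oczy, Z., \& Maksa, Gy. (1979). Nonnegative information functions. In \emph{Analytic function methods in probability theory}. North-Holland.

\item Diderrich, G. T. (1986). Boundedness on a set of positive measure and the fundamental equation of information. \emph{Publicationes Mathematicae Debrecen, 33}, 1--7.

\item Gselmann, E. (2009). Recent results on the stability of the parametric fundamental equation of information. \emph{Acta Mathematica Academiae Paedagogicae Ny\'iregyh\'aziensis, 25}, 65--84. arXiv:1307.0657.

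\item Gselmann, E., \& Maksa, Gy. (2013). Some functional equations related to the characterizations of information measures and their stability. arXiv:1307.0816.

\item Hoare, C. A. R. (1961). Algorithm 65: Find. \emph{Communications of the ACM, 4}, 321--322.

\item Jessen, B., Karpf, J., \& Thorup, A. (1968). Some functional equations in groups and rings. \emph{Mathematica Scandinavica, 22}, 257--265.

\item Maksa, Gy. (2008). The stability of the entropy of degree alpha. \emph{Journal of Mathematical Analysis and Applications, 346}, 17--21.

\item Mat\v{e}jka, F., \& McKay, A. (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review, 105}, 272--298.

\item Morando, A. (2001). A stability result concerning Shannon entropy. \emph{Aequationes Mathematicae, 62}, 286--296.

\item Pomatto, L., Strack, P., \& Tamuz, O. (2023). The cost of information: The case of constant marginal costs. \emph{American Economic Review, 113}, 1360--1393.

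\item Shannon, C. E. (1948). A mathematical theory of communication. \emph{Bell System Technical Journal, 27}, 379--423.

\item Sims, C. A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics, 50}, 665--690.

\item Sz\'ekelyhidi, L. (1991). Problem (in Report of Meeting). \emph{Aequationes Mathematicae, 41}, 302.

\item Tverberg, H. (1958). A new derivation of the information function. \emph{Mathematica Scandinavica, 6}, 297--298.

\item Walker-Jones, D. (2019). Rational inattention and perceptual distance. arXiv:1909.00888.

\item Walker-Jones, D. (2023). Rational inattention with multiple attributes. \emph{Journal of Economic Theory, 212}.

\item Walker-Jones, D. (2025). Foundation and identification of multi-attribute Shannon entropy. \emph{Games and Economic Behavior}.

\end{list}

\end{document}
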